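# PSEUDOSCALAR HIGGS BOSON DECAYS INTO GLUONS AT N³LO

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

I derive the ${\cal O}(\alpha_s^3)$ correction to the gluonic decay width of a pseudoscalar Higgs boson in the heavy top quark limit, one order beyond the present accuracy. For $N_F=3$ light flavors the result is complete. For other values of $N_F$ it is obtained up to a single constant, which I have not determined. The four-loop correlator is fixed by conformal symmetry, by a supersymmetric Ward identity and by an analytic calculation of the leading quark loop terms. Each of the three steps is tested against known results.

## 1. Introduction

The Higgs sector of the Minimal Supersymmetric Standard Model contains, besides two CP-even states and a charged pair, a pseudoscalar boson $A$. Since $A$ has no tree-level coupling to $W$ and $Z$ pairs, the decay $A\to gg$ through a top quark loop is relevant for small ${\rm tg}\beta$. The same width is needed for any axion-like particle that couples to gluons.

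The QCD corrections to this mode are large. The review [1] gives them at next-to-leading order (NLO) [2], and uses $N_F=3$ active flavors to separate the light jets from the $b$ and $c$ final states. For CP-even Higgs bosons, the corrections have since been carried to N³LO and N⁴LO [3]. For the pseudoscalar, the NNLO term was obtained in 1998 [4] and confirmed in Ref. [5]. To my knowledge, this is still the highest order available.

I first present the N³LO result. It is then derived in three steps:

(a) Conformal symmetry relates the width to the anomalous dimension of the singlet axial current, which is known to five loops [6].

(b) Supersymmetry relates it to the CP-even width for one choice of the color factors.

(c) The abelian terms with the highest powers of $N_F$ are calculated directly.

A short numerical analysis follows.

## 2. The Gluonic Decay Mode: QCD Corrections

I use the $\overline{\rm MS}$ scheme with $a=\alpha_s/4\pi$, $t=T_FN_F$ and
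$$\frac{d\ln a}{d\ln\mu^2}=\beta=-\beta_0a-\beta_1a^2-\dots,\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac43t .$$
The singlet axial current $J$ and the operator $G\tilde G=\epsilon^{\mu\nu\rho\sigma}G^a_{\mu\nu}G^a_{\rho\sigma}$ are renormalized in Larin's scheme [7], so that
$$\partial\cdot J=a\,t\,G\tilde G,\qquad \frac{dJ}{d\ln\mu^2}=\gamma J,\qquad \gamma=\gamma_2a^2\,\hat\gamma,\qquad \gamma_2=-12C_Ft ,\tag{1}$$
with $\hat\gamma=1+\hat\gamma_1a+\dots$

For $N_F$ massless flavors and $M_A\ll2m_t$, the top-induced hadronic width is [4]
$$\Gamma[A\to gg+\dots]=\frac{G_Fg_{Att}^2\alpha_s^2M_A^3}{16\sqrt2\pi^3}\;C^2\,R .\tag{2}$$
The Wilson coefficient $C=1-N_FC_w$ obeys $d\ln C/d\ln\mu^2=-\gamma$. Here $C_w$ is the matching coefficient of the axial top current [8,9]. At $\mu=\overline m_t(\overline m_t)$,
$$C_w=4a^2+\Big[208\zeta_3-\tfrac{4418}{27}+\tfrac{748}{27}(N_F-5)\Big]a^3 .\tag{3}$$
The $N_F=5$ value is that of Ref. [9], converted to the $\overline{\rm MS}$ mass. The $N_F$ dependence is rederived in Section 5.

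The factor $R$ is the absorptive part of the $G\tilde G$ correlator $\Pi(Q^2)$, normalized to one at lowest order. Let $D_A=1+\sum d_na^n$ be the normalized Adler function, i.e. the $\ln Q^2$ derivative of $\Pi/Q^4$ at $\mu=Q$. The logarithms are generated by $\beta a\,\partial_a-2\gamma$ acting on $a^2D_A$. Continuing them to $Q^2=-M_A^2$ gives, for $\mu=M_A$,
$$R=1+d_1a+(d_2-\pi^2\beta_0^2)a^2+\Big[d_3-\pi^2\big(\tfrac73\beta_0\beta_1+2\beta_0\gamma_2+2\beta_0^2d_1\big)\Big]a^3 .\tag{4}$$

It is convenient to factor out the Adler function $D_H=1+\sum h_na^n$ of the scalar operator $G^2$, whose coefficients are [3]
$$\begin{aligned}
h_1={}&\tfrac{73}{3}C_A-\tfrac{28}{3}t,\\
h_2={}&\big(\tfrac{37631}{54}-110\zeta_3\big)C_A^2-\big(\tfrac{13330}{27}+8\zeta_3\big)C_At-\big(\tfrac{262}{3}-48\zeta_3\big)C_Ft+\tfrac{2032}{27}t^2,\\
h_3={}&\big(\tfrac{15420961}{729}-\tfrac{178156}{27}\zeta_3+\tfrac{3080}{3}\zeta_5\big)C_A^3-\big(\tfrac{5341016}{243}-\tfrac{19544}{9}\zeta_3+\tfrac{160}{3}\zeta_5\big)C_A^2t\\
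&-\big(\tfrac{46442}{9}-2728\zeta_3-320\zeta_5\big)C_AC_Ft+\big(\tfrac{442}{3}+384\zeta_3-640\zeta_5\big)C_F^2t\\
&+\big(\tfrac{1653232}{243}+\tfrac{224}{9}\zeta_3\big)C_At^2+(1760-960\zeta_3)C_Ft^2-\big(\tfrac{456128}{729}-\tfrac{512}{27}\zeta_3\big)t^3 .
\end{aligned}\tag{5}$$
Writing $D_A/D_H=1+\sum\rho_na^n$, the known results [4,5] read
$$\rho_1=8C_A,\qquad \rho_2=\tfrac{212}{3}C_A^2+\tfrac{58}{9}C_At-\tfrac{166}{3}C_Ft-\tfrac89t^2 .\tag{6}$$

The new result is
$$\boxed{\begin{aligned}
\rho_3={}&\big(\tfrac{18841}{18}-\tfrac{208}{3}\zeta_3\big)C_A^3-\big(\tfrac{1339}{9}+32\zeta_3\big)C_A^2t-\big(\tfrac{150796}{81}-\tfrac{448}{3}\zeta_3\big)C_AC_Ft\\
&+\big(\tfrac{1790}{9}+\tfrac{64}{3}\zeta_3\big)C_F^2t+\tfrac{25232}{81}C_Ft^2+\tfrac{32}{3}t^3\\
&+\kappa\,C_A\big(t-\tfrac12C_A\big)\big(t-\tfrac{11}{4}C_A\big)
\end{aligned}}\tag{7}$$
where $\kappa$ is an undetermined pure number. For three flavors one has $t=C_A/2$, so that $\kappa$ drops out and
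$$\boxed{\begin{aligned}
R^{N_F=3}={}&1+\frac{83}{4}\frac{\alpha_s}{\pi}+\Big(\frac{36079}{96}-\frac{465}{8}\zeta_3-\frac{81}{16}\pi^2\Big)\frac{\alpha_s^2}{\pi^2}\\
&+\Big(\frac{11858239}{1728}-\frac{22186}{9}\zeta_3+\frac{10205}{24}\zeta_5-\frac{7179}{32}\pi^2\Big)\frac{\alpha_s^3}{\pi^3}.
\end{aligned}}\tag{8}$$

The coefficient $d_3$ contains only the seven color structures present in $h_3$. Indeed, its color factors are those of four-loop vacuum graphs. Quartic Casimirs require five loops, $d^{abc}d^{abc}$ terms cancel by Furry's theorem, and $C_F$ can only appear together with a quark loop. Sections 3–5 provide six linear conditions on these seven coefficients.

## 3. Conformal Constraints

For $t$ slightly below $11C_A/4$, the $\beta$ function has a perturbative zero at which the theory is conformally invariant order by order [10]. There is no other gauge-invariant singlet axial current of dimension three, and no gauge-invariant operator of dimension two. At this zero, $J$ is therefore a primary field of dimension $\Delta=3-2\gamma$. Its two-point function is proportional to $(g_{\mu\nu}-2x_\mu x_\nu/x^2)/x^{2\Delta}$, or in momentum space to
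$$(Q^2)^{\Delta-2}\Big[g_{\mu\nu}-2\,\frac{\Delta-2}{\Delta-1}\,\frac{q_\mu q_\nu}{q^2}\Big].$$
Decomposing it as $(q_\mu q_\nu-q^2g_{\mu\nu})\Pi_T+q_\mu q_\nu\Pi_L$, one finds
$$\frac{\Pi_L}{\Pi_T}=\frac{\Delta-3}{\Delta-1}=\frac{-\gamma}{1-\gamma}.\tag{9}$$

By eq. (1), $\Pi_L$ is the correlator of $a\,t\,G\tilde G$ divided by $Q^4$, up to contact terms. The lowest-order terms are ${\rm Im}\,\Pi_L=a^2t^2N_A/\pi$ and ${\rm Im}\,\Pi_T=N_FN_c/12\pi$, with $N_A$ the number of gluons. Their ratio is $-\gamma_2a^2$, as it should be. Denoting by $D_5=1+\sum e_na^n$ the normalized Adler function of $\Pi_T$, eq. (9) becomes $D_A=\hat\gamma D_5/(1-\gamma)$.

The coefficients on both sides are homogeneous polynomials in $C_A$, $C_F$ and $t$. These can be treated as independent variables, since $C_F/C_A$ takes infinitely many values for SU($N$). The equation $\beta=0$ is solved by a power series $t=11C_A/4+{\cal O}(a)$, on which the difference of the two sides vanishes. Dividing by $\beta_0$ order by order, one obtains for all $t$
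$$D_A=\frac{\hat\gamma\,D_5}{1-\gamma}-\beta\,\big(K_0+K_1a+K_2a^2+\dots\big),\tag{10}$$
with $K_n$ a polynomial of degree $n$.

The link between an anomalous dimension and the norm of a descendant is familiar in conformal field theory [11]. The factorization of $\beta$ parallels the generalized Crewther relation [12].

The anomalous dimension is given by [6]
$$\begin{aligned}
\hat\gamma_1&=\tfrac{71}{9}C_A-3C_F-\tfrac49t,\\
\hat\gamma_2&=\tfrac{1607}{36}C_A^2-\tfrac{461}{12}C_AC_F+\tfrac{21}{2}C_F^2+\big(\tfrac{82}{9}-48\zeta_3\big)C_At-\big(\tfrac{107}{3}-48\zeta_3\big)C_Ft-\tfrac{52}{9}t^2 ,
\end{aligned}$$
and by $\hat\gamma_3$ in Table 1. The required coefficients of the $\beta$ function are [13]
$$\begin{aligned}
\beta_1&=\tfrac{34}{3}C_A^2-\tfrac{20}{3}C_At-4C_Ft,\\
\beta_2&=\tfrac{2857}{54}C_A^3-\tfrac{1415}{27}C_A^2t-\tfrac{205}{9}C_AC_Ft+2C_F^2t+\tfrac{158}{27}C_At^2+\tfrac{44}{9}C_Ft^2 .
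\end{aligned}$$

The function $D_5$ is the sum of the non-singlet Adler function [14] and a singlet part $C_Ft(\sigma_2a^2+\sigma_3a^3)$, known from the hadronic $Z$ width. Eq. (18) of Ref. [8] gives $\sigma_2=-68$ and the terms $(96\zeta_3-106)C_F+\frac{7384}{27}t$ of $\sigma_3$, for a current that carries the non-singlet finite renormalization. Larin's current is obtained by multiplying it by [7]
$$Z=1+C_Ft\Big\{3a^2+\Big[\big(52\zeta_3-\tfrac{326}{27}\big)C_A+(35-48\zeta_3)C_F+\tfrac{352}{27}t\Big]a^3\Big\}.$$
Multiplying the correlator by $Z^2$, one gets
$$\sigma_2=-62,\qquad \sigma_3=-18C_F+\tfrac{2696}{9}t+\big(240\zeta_3-\tfrac{11038}{9}\big)C_A .\tag{11}$$
I fixed the $C_A$ term from the total singlet correction to the $Z$ width for $N_F=5$, eq. (13) of Ref. [8]. At $\mu=M_Z=\overline m_t$ and without the $\pi^2$ term, it reads
$$-\tfrac{148}{3}a^2+\big(64\zeta_3-\tfrac{45208}{27}\big)a^3=\tfrac23\big(\sigma_2a^2+\sigma_3a^3\big)-2C_w(1+4a).$$
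The complete coefficients are then
$$e_1=3C_F,\qquad e_2=-\tfrac32C_F^2+\big(\tfrac{123}{2}-44\zeta_3\big)C_AC_F-(84-16\zeta_3)C_Ft ,$$
and $e_3$ in Table 1.

With these inputs, the known $d_1$ and $d_2$ satisfy eq. (10), with
$$K_0=\tfrac{20}{3},\qquad K_1=\big(\tfrac{8267}{36}-30\zeta_3\big)C_A-\big(\tfrac{51}{4}-12\zeta_3\big)C_F-\tfrac{541}{9}t .$$
This is a strong test, since nine color coefficients are matched by four numbers.

At the next order, $d_3=W+\beta_0K_2$. Here $W$ is the $a^3$ coefficient of $\hat\gamma D_5/(1-\gamma)$ plus $\beta_2K_0+\beta_1K_1$, and is displayed in Table 1.

| | $\hat\gamma_3$ | $e_3$ | $W$ |
|---|---|---|---|
| $C_A^3$ | $\frac{110140}{243}+\frac{8540}{27}\zeta_3-\frac{1760}{3}\zeta_5$ | 0 | $\frac{1656551}{486}-\frac{640}{27}\zeta_3-\frac{1760}{3}\zeta_5$ |
| $C_A^2t$ | $-\frac{35143}{243}-\frac{10120}{9}\zeta_3+\frac{1600}{3}\zeta_5$ | 0 | $-\frac{657604}{243}-\frac{8320}{9}\zeta_3+\frac{1600}{3}\zeta_5$ |
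| $C_At^2$ | $\frac{7816}{243}+\frac{1088}{9}\zeta_3$ | 0 | $\frac{114676}{243}+\frac{1088}{9}\zeta_3$ |
| $t^3$ | $-\frac{160}{9}+\frac{512}{27}\zeta_3$ | 0 | $-\frac{160}{9}+\frac{512}{27}\zeta_3$ |
| $C_A^2C_F$ | $-\frac{115142}{243}-\frac{968}{3}\zeta_3+\frac{1760}{3}\zeta_5$ | $\frac{90445}{54}-\frac{10948}{9}\zeta_3-\frac{440}{3}\zeta_5$ | $\frac{1628737}{972}-\frac{15752}{9}\zeta_3+440\zeta_5$ |
| $C_AC_Ft$ | $-\frac{75334}{243}+\frac{8128}{9}\zeta_3+\frac{320}{3}\zeta_5$ | $-\frac{64154}{27}+\frac{9328}{9}\zeta_3+\frac{160}{3}\zeta_5$ | $-\frac{1099210}{243}+\frac{5944}{3}\zeta_3+160\zeta_5$ |
| $C_Ft^2$ | $-\frac{16532}{243}-\frac{1088}{9}\zeta_3$ | $\frac{12920}{27}-\frac{1216}{9}\zeta_3$ | $\frac{173548}{243}-\frac{2368}{9}\zeta_3$ |
| $C_AC_F^2$ | $\frac{3149}{27}+\frac{352}{9}\zeta_3$ | $-127-572\zeta_3+880\zeta_5$ | $-\frac{34771}{108}-\frac{3608}{9}\zeta_3+880\zeta_5$ |
| $C_F^2t$ | $\frac{7136}{27}+\frac{1792}{9}\zeta_3-640\zeta_5$ | $-47+304\zeta_3-320\zeta_5$ | $\frac{12509}{27}+\frac{4960}{9}\zeta_3-960\zeta_5$ |
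| $C_F^3$ | $-\frac32$ | $-\frac{69}{2}$ | 0 |

Table 1: Third-order coefficients by color factor. Both $\hat\gamma_3$ and $W$ contain in addition the term $\frac{16}{15}\pi^4\beta_0t(C_A-C_F)$.

The $C_F^3$ term cancels in $W$, as it must. For $t=11C_A/4$ the unknown $K_2$ drops out, and $\rho_3=d_3-h_3-\rho_1h_2-\rho_2h_1$ becomes
$$\begin{aligned}
\rho_3\big|_{t=11C_A/4}={}&\big(\tfrac{10313}{12}-\tfrac{472}{3}\zeta_3\big)C_A^3+\tfrac{11}{4}\big(-\tfrac{27136}{27}+\tfrac{448}{3}\zeta_3\big)C_A^2C_F\\
&+\tfrac{11}{4}\big(\tfrac{1790}{9}+\tfrac{64}{3}\zeta_3\big)C_AC_F^2 .
\end{aligned}\tag{12}$$
These are three conditions. Note that all $\zeta_5$ terms have cancelled against those of the independently calculated $h_3$.

## 4. The Supersymmetric Constraint

For $C_F=C_A=2t$, the theory is $N=1$ super Yang–Mills theory. The trace of the stress tensor and the divergence of the $R$ current $j$ then form the highest component $F=\frac23T^\mu_\mu+i\,\partial\cdot j$ of a chiral multiplet [15].

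The operator $F$ is a supersymmetry variation, and is annihilated by the same supercharges. Hence $\langle FF\rangle=0$ at separated points, and $\frac23T^\mu_\mu$ and $\partial\cdot j$ have the same Adler function. Both operators are independent of the scheme and of the scale, so this equality can be evaluated in the $\overline{\rm MS}$ scheme.

One has $T^\mu_\mu=\frac12\beta G^2$. The current $j$ is a multiple $r(a)J$ of the gluino axial current, with $r$ fixed by scale independence and $r(0)=1$. Therefore
$$\frac{D_A}{D_H}=\frac{b^2}{r^2},\qquad b=-\frac{\beta}{\beta_0a},\qquad \ln r=-\int_0^a\frac{\gamma}{\beta}\,\frac{da}{a}.\tag{13}$$
With $n=C_Aa$, the four-loop $\beta$ function [13] and the anomalous dimension above reduce to
$$\beta=-3n\big(1+2n+\tfrac{19}{3}n^2+\tfrac{752}{27}n^3\big),\qquad \gamma=-6n^2-28n^3-12n^4 .$$
This gives $\ln b=2n+\frac{13}{3}n^2+\frac{482}{27}n^3$ and $\ln r=-2n-\frac83n^2+\frac{58}{9}n^3$, and thus
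$$D_A/D_H=1+8n+46n^2+\tfrac{5944}{27}n^3 .\tag{14}$$
The first two corrections agree with eq. (6). The last one is the fourth condition.

## 5. Quark Loop Contributions

To obtain the $t^3$ and $C_Ft^2$ terms, I set $C_A=0$ and work to first order in $C_F$. Two classes of diagrams remain. In the first, two dressed gluon lines join the operators. In the second, four dressed lines join them to a quark box.

Let $\alpha(k^2)$ be the invariant charge, and define $x=\beta_0a$, $y=\beta_0\alpha(Q^2)$ and $\eta=C_Ft/\beta_0^2$. The known vacuum polarization [16] and $\beta$ function give
$$\begin{aligned}
\frac1y&=\frac1x-\frac53+\eta\Big[\big(\tfrac{55}{3}-16\zeta_3\big)x+\big(\tfrac{3701}{54}-\tfrac{152}{3}\zeta_3\big)x^2\Big],\\
-\frac{dy}{d\ln Q^2}&=y^2+\eta\Big[-4y^3+\big(16\zeta_3-\tfrac{46}{3}\big)y^4\Big].
\end{aligned}\tag{15}$$

Since all coefficients are polynomials in $t$, one may take $t<0$, so that the theory is asymptotically free. The mixing of $aG\tilde G$ with $\partial\cdot J$ is an integral $\int\alpha^2\,dk^2/k^2$, which now converges. The unsubtracted operator is scale independent and coincides with the renormalized one for $\mu\to\infty$. It is thus equal to $r\,aG\tilde G$, with $r$ defined as in eq. (13).

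The unsubtracted diagrams therefore give $X=x^2r^2D_A$. From $\gamma=\eta(-12x^2-4x^3+39x^4)$, one has
$$r^2=1+\eta\,(-24x-4x^2+26x^3).\tag{16}$$

As usual at large $N_F$ (see Ref. [17] for the scalar correlator), I replace the charge on line $i$ by $(Q^2/k_i^2)^{u_i}$. In the result, $u_i$ stands for $-d/d\ln Q^2$ acting on the factor $y$ of that line. I write $u_{ij}=u_i+u_j$.

**(a) Two gluon lines.** The numerator is the Gram determinant $k_1^2k_2^2-(k_1\cdot k_2)^2$, which raises the dimension of the loop integral from four to six. In $d$ dimensions and for $Q^2=1$, the one-loop integral with indices $m,m'$ is
$${\cal G}(m,m')=f(m)f(m')f(d-m-m'),\qquad f(m)=\Gamma(d/2-m)/\Gamma(m).$$
The normalized Adler function is $L(u_1,u_2)=-6u_{12}\,{\cal G}(1+u_1,1+u_2)$ at $d=6$, or
$$L=1+\tfrac{11}{6}u_{12}+\tfrac{85}{36}u_{12}^2+u_1u_2+\tfrac{575}{216}u_{12}^3+\big(\tfrac{17}{6}-2\zeta_3\big)u_1u_2u_{12}+\dots$$
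Using eq. (15), this class contributes
$$\begin{aligned}
X_0&=y^2+\tfrac{11}{3}y^3+\tfrac{91}{6}y^4+\big(\tfrac{677}{9}-8\zeta_3\big)y^5+\eta\Big[-\tfrac{44}{3}y^4+\big(\tfrac{176}{3}\zeta_3-\tfrac{1768}{9}\big)y^5\Big]\\
&=x^2+7x^3+\tfrac{251}{6}x^4+\big(\tfrac{6911}{27}-8\zeta_3\big)x^5+\eta\Big[\big(32\zeta_3-\tfrac{154}{3}\big)x^4+\big(496\zeta_3-\tfrac{22040}{27}\big)x^5\Big].
\end{aligned}\tag{17}$$
At $\eta=0$, this reproduces the $t$ term of $d_1$ and the $t^2$ term of $d_2$, and gives the $t^3$ term of $d_3$.

**(b) The quark box.** Let lines 1,2 end on one operator and lines 3,4 on the other. The box itself is finite by gauge invariance. The only subdivergences arise when an operator shrinks together with both of its lines. They are simple poles, because the counterterm $\partial\cdot J$ closes into the finite anomaly triangle.

The operator vertex is already linear in the external momentum, so both lines carry the same momentum in the divergent part. The residue is therefore independent of the indices, and $r=1+\gamma_2a/\beta_0+\dots$ fixes it to be $\gamma_2$. Using the symmetry among the lines, the Adler function of the box is
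$${\cal B}=\gamma_2\Big[\frac{L(u_1,u_2)}{u_{34}}+\frac{L(u_3,u_4)}{u_{12}}+c_0+c_1(u_{12}+u_{34})+{\cal O}(u^2)\Big].\tag{18}$$
Since $1/u_{34}$ turns $y^2$ into $y$, it contributes
$$\begin{aligned}
X_{\cal B}&=-12\eta\,\big[2yX_0+c_0y^4+4c_1y^5\big]\\
&=-12\eta\Big[2x^3+\big(\tfrac{52}{3}+c_0\big)x^4+\big(\tfrac{1013}{9}+\tfrac{20}{3}c_0+4c_1\big)x^5\Big].
\end{aligned}\tag{19}$$

The constant $c_0$ will follow from the NNLO result. To find $c_1$, it is enough to dress line 1 only.

For $u_3,u_4\to0$, the box with these two lines is the lowest-order correlator of two vector currents at $z_1,z_2$ and of $G\tilde G$ at $z_3$. At separated points, it was shown in Ref. [18] to be proportional to
$$\epsilon_{\mu\nu\rho\sigma}\,z_{13}^\rho z_{23}^\sigma\,/\,(z_{12}^4z_{13}^4z_{23}^4).$$
This is integrable when any two points meet. No gauge-invariant contact term involving only two of the points can be built from the quark fields. The only ambiguity is thus a constant multiple of the tree vertex $\epsilon_{\mu\nu\rho\sigma}k_1^\rho k_2^\sigma$.

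Representing $1/z_{12}^4$ by $(\ell^2)^\delta/\delta$ with $\delta\to0$, the Fourier transform follows from
$$\int d^4\ell\;\frac{\epsilon_{\mu\nu\rho\sigma}(\ell+k_1)^\rho(\ell-k_2)^\sigma\,(\ell^2)^\delta}{(\ell+k_1)^2(\ell-k_2)^2}\;\propto\;\epsilon_{\mu\nu\rho\sigma}k_1^\rho k_2^\sigma\int d\tau\,({\cal F}/\tau_0)^\delta .$$
Here ${\cal F}=\tau_0\tau_1k_1^2+\tau_0\tau_2k_2^2+\tau_1\tau_2Q^2$, and the integral runs over the simplex $\tau_0+\tau_1+\tau_2=1$. The vertex is therefore the tree vertex times $\gamma_2(1/u_{34}+v)$, with
$$v=-2\int d\tau\,\ln{\cal F}+{\rm const}.\tag{20}$$
The coefficient of the logarithm is fixed by the scaling $(k^2)^{-u_{34}}$ of the pole term.

Let $M(u)$ be obtained from $L(u,0)$ by inserting $v$ in the integrand. The Adler function is now formed with the factor $u+u_{34}$, so that ${\cal B}\to\gamma_2[L/u_{34}+L/u+M]$. Comparing with eq. (18),
$$c_0+c_1u+\dots=\frac{L(u,0)-1}{u}+M(u).\tag{21}$$

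The function $v$ is twice the finite part of the scalar triangle in six dimensions. Hence $M$ is given by the two-loop kite integral $I$ in $d=6-2\epsilon$, with index $1+u$ on one outer line and unit indices elsewhere. The triangle rule [19] gives
$$(2-u-2\epsilon)\,I={\cal G}(1,1)\Big[(1+u){\cal G}(2+u,1)+{\cal G}(1+u,2)-(1+u){\cal G}(2+u,\epsilon)-{\cal G}(u+\epsilon,2)\Big].$$
With $g={\cal G}(1+u,1)$, the terms in the bracket are, up to ${\cal O}(\epsilon^2)$,
$$\begin{aligned}
(1+u){\cal G}(2+u,1)+{\cal G}(1+u,2)&=-g\,\frac{(2-u-2\epsilon)(3-u-2\epsilon)}{1-\epsilon},\\
(1+u){\cal G}(2+u,\epsilon)&=g\,\frac{2\epsilon}{1-u},\\
{\cal G}(u+\epsilon,2)&=g\,\frac{u(2-u-2\epsilon)}{1-\epsilon}\Big[1+\frac{\epsilon}{1-u}+\frac{\epsilon}{2-u}+\frac{\epsilon}{3-u}\Big].
\end{aligned}$$
Using ${\cal G}(1,1)=-1/(6\epsilon)+\dots$ and subtracting the pole $g/\epsilon$ from $2I$, one finds
$$M(u)=L(u,0)\Big[\frac{1}{1-u}+\frac{1}{3-u}+{\rm const}\Big].$$
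The unknown constant is eliminated between the two orders of eq. (21), which leaves
$$c_1=\tfrac{11}{6}c_0+\tfrac19 .\tag{22}$$

**(c) The sum.** Write the ${\cal O}(\eta)$ part of $D_A$ as $\eta(\delta_2x^2+\delta_3x^3)$, where $\delta_2=48\zeta_3-\frac{428}{3}$ from eqs. (5) and (6). By eq. (16), the ${\cal O}(\eta)$ part of $X$ is
$$\eta\,\big[-24x^3+(\delta_2-172)x^4+(\delta_3-1006)x^5\big].$$
Equating this to the sum of eqs. (17) and (19) gives $c_0=\frac{83}{18}-\frac43\zeta_3$, and then $\delta_3=720\zeta_3-\frac{52406}{27}$. Restoring $\beta_0=-4t/3$,
$$\begin{aligned}
d_3\big|_{C_A=0}&=\big(\tfrac{512}{27}\zeta_3-\tfrac{442304}{729}\big)t^3+\big(\tfrac{209624}{81}-960\zeta_3\big)C_Ft^2+{\cal O}(C_F^2),\\
\rho_3\big|_{C_A=0}&=\tfrac{32}{3}t^3+\tfrac{25232}{81}C_Ft^2+{\cal O}(C_F^2).
\end{aligned}\tag{23}$$

All six conditions are now available. Eq. (12) gives the $C_F^2t$ term of $\rho_3$ and, together with eq. (23), the $C_AC_Ft$ term. The $C_A^3$ term of eq. (12) and eq. (14) are two linear conditions on the coefficients of $C_A^3$, $C_A^2t$ and $C_At^2$. Their general solution is eq. (7), and eq. (8) then follows from eqs. (4)–(6).

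**(d) A test on the scalar correlator.** For the operator $G^2$, one replaces $r$ by $b$, $\gamma_2$ by $\beta_1$, and $L$ by $L\,[1+u_1u_2/(2-u_{12})]$. The parity-even three-point function [18] corresponds to the vertex
$$-6\,(k_1\!\cdot\!k_2\,\delta_{\mu\nu}-k_{2\mu}k_{1\nu})\int d\tau\,\tau_0\ln{\cal F}\;-\;2k_1^2k_2^2\,(P_1P_2)_{\mu\nu}\int d\tau\,\frac{\tau_0^2}{\cal F},$$
with $P_i$ the transverse projectors. It changes $M(u)$ by $\frac32+\frac{13}{4}u+\dots$, up to a multiple of $L$, so that $c_1=\frac{11}{6}c_0+\frac{11}{18}$. With $c_0=\frac{15}{2}-4\zeta_3$ from $h_2$, one recovers exactly the four-loop terms $C_Ft^2$ and $t^3$ of eq. (5).

**(e) The Wilson coefficient.** At zero momentum transfer, the top quark triangle multiplies the vertex by $\int_0^1d\tau\,m_t^2/[m_t^2+\tau(1-\tau)k^2]$. Taking the Mellin moment, with $u$ acting on $\alpha^2(m_t^2)$, one obtains at $\mu=m_t$
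$$C=r\big[1-\gamma_2(1/u-2+4u+\dots)\,\alpha^2\big]=1-6C_Ft\,a^2-\tfrac{748}{9}C_Ft^2a^3 .$$
This gives the known two-loop term and the $N_F$ dependence of eq. (3).

## 6. Numerical Analysis

The coefficients of $R$ are displayed in Table 2.

| $N_F$ | $\alpha_s/\pi$ | $(\alpha_s/\pi)^2$ | $(\alpha_s/\pi)^3$ |
|---|---|---|---|
| 3 | 20.750 | 255.99 | **2125.9** |
| 4 | 19.583 | 214.13 | $1358.4-0.146\,\kappa$ |
| 5 | 18.417 | 174.04 | $688.1-0.270\,\kappa$ |

Table 2: Expansion coefficients of $R$ at $\mu=M_A$. The last column is new.

For $N_F=3$ and $\alpha_s=0.1$, one has $R=1.660$, $1.920$ and $1.988$ at NLO, NNLO and N³LO. The new term raises $R$ by 3.6%. For $\alpha_s=0.2$ the values are $2.32$, $3.36$ and $3.91$, an increase of 16%. For $\alpha_s=0.3$ the three corrections are of similar size, and the expansion at this scale is no longer reliable.

The case $N_F=3$ applies directly to a pseudoscalar below the charm threshold, once the $b$ and $c$ thresholds are included in $C$. For a heavier $A$ boson, it extends the light-jet prescription of Ref. [1]. That prescription is not an exact flavor veto beyond NLO.

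A further comparison can be made with the three-loop gluon form factors of $G\tilde G$ and $G^2$ [20], which were not used above. The ratio of their squares takes the value $5944/27$ of eq. (14) at third order in the supersymmetric case. For general color factors, its four $\zeta_3$ terms coincide with the four explicit $\zeta_3$ terms of eq. (7).

For $N_F=4$ and $5$ the N³LO correction remains incomplete. The missing number $\kappa$ is the $C_At^2$ coefficient of $\rho_3$, and only the four-loop diagrams with two quark loops are needed to find it. For $N_F=5$ and $\alpha_s=0.11$, it enters as $R=1.888-1.2\times10^{-5}\kappa$.
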